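\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.75cm, vmargin=2.75cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short construction of Dancer's type entire solutions from solutions of the Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Wei combined a bound state in $\R^m$ with decaying Helmholtz solutions in $\R^n$ to obtain entire solutions of
$$-\Delta u=|u|^{p-1}u-u\quad\text{in }\R^{m+n},$$
for $n\ge6$ and $p\ge\frac{n+2}{n-2}$. We give a short proof of their theorem, in a slightly larger range of $p$. The linearized operator is inverted by integrating its heat semigroup along a path in the complex plane, and one contraction finishes the argument. Neither a Lyapunov--Schmidt reduction nor a uniform Sobolev inequality is used.
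\end{abstract}

\section{Introduction}

This note gives a simpler proof of the main theorem of Liu and Wei \cite{LW} on entire solutions of
\begin{equation}\label{eq}
-\Delta u=|u|^{p-1}u-u\quad\text{in }\R^{m+n},\qquad p>1.
\end{equation}
Points of $\R^{m+n}$ are written $(x,y)$, with $x\in\R^m$ and $y\in\R^n$.

Every solution of
\begin{equation}\label{bound}
-\Delta\omega=|\omega|^{p-1}\omega-\omega\quad\text{in }\R^m,\qquad \omega(x)\to0\ \text{ as }|x|\to\infty,
\end{equation}
is a solution of \eqref{eq} that does not depend on $y$. For $n=1$, Dancer \cite{Dancer} showed that a branch of solutions periodic in $y$ bifurcates from the positive solution of \eqref{bound}. In the planar cubic case, Wei and Yang \cite{WY} recently proved that this branch and the two ground states exhaust, up to translation, the positive solutions that decay in $x$ uniformly in $y$. The theorem of \cite{LW} shows that there are many more solutions when $n$ is large.

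To state it, fix a classical solution $\omega$ of \eqref{bound}. It may change sign or be degenerate, and no symmetry is assumed. The operator
\[
L_\omega=-\Delta_x+1-p|\omega|^{p-1}
\]
is self-adjoint on $L^2(\R^m)$ with domain $H^2(\R^m)$. Let $-\lambda_1,\dots,-\lambda_k$ be its negative eigenvalues, with real eigenfunctions $Z_1,\dots,Z_k$. For each $j$, choose any real solution $u_j$ of the Helmholtz equation such that
\begin{equation}\label{Helm}
\Delta u_j+\lambda_ju_j=0\quad\text{in }\R^n,\qquad |u_j(y)|\le C(1+|y|)^{-\frac{n-1}{2}}.
\end{equation}
Finite linear combinations of translates of the regular radial solution are examples. Put $\bar p=\min\{p,2\}$.

\begin{theorem}\label{main}
Let $n\ge6$ and $p>\left(\frac{n+1}{n-1}\right)^2$. If $|\varepsilon|$ is sufficiently small, then \eqref{eq} has a bounded classical solution
\[
u_\varepsilon(x,y)=\omega(x)+\varepsilon\sum_{j=1}^kZ_j(x)u_j(y)+\psi_\varepsilon(x,y),
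\]
where, with $C_q$ independent of $\varepsilon$,
\begin{equation}\label{rem}
\|\psi_\varepsilon\|_{L^q(\R^{m+n})}\le C_q|\varepsilon|^{\bar p}\qquad\text{for every }\ \frac{2(n+1)}{n-1}<q\le\infty .
\end{equation}
In particular, $\psi_\varepsilon=o(\varepsilon)$ uniformly on $\R^{m+n}$.
\end{theorem}

Since $(n+2)(n-1)^2-(n-2)(n+1)^2=4$, all exponents $p\ge\frac{n+2}{n-2}$ are allowed. Moreover, \eqref{rem} includes $q=\frac{2n}{n-2}$ and $q=\infty$, the two norms used in \cite{LW}. Thus Theorem \ref{main} contains \cite[Theorem 1]{LW}. The more detailed description given in the introduction of that paper follows from the maximum principle.

\begin{corollary}\label{cor}
For $|\varepsilon|$ small, the solutions of Theorem \ref{main} satisfy
\[
|\psi_\varepsilon(x,y)|\le C|\varepsilon|^{\bar p}e^{-|x|/2},
\]
and $u_\varepsilon(x,y)\to\omega(x)$ as $|y|\to\infty$, uniformly in $x$. If $\omega>0$, then $u_\varepsilon>0$.
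\end{corollary}

The proof in \cite{LW} separates the negative, zero and positive spectrum of $L_\omega$. It treats the negative modes by the uniform Sobolev inequality of Kenig, Ruiz and Sogge \cite{KRS}, estimates the remaining parts separately, and solves the resulting system by two nested contractions. We instead invert $L=L_\omega-\Delta_y$ all at once, by the formula
\begin{equation}\label{G}
Gf=\int_0^1e^{-tL}f\,dt+\operatorname{Re}\left(i\int_0^\infty e^{-(1+it)L}f\,dt\right).
\end{equation}
On the line $\operatorname{Re}z=1$, the semigroup $e^{-zL}$ is bounded and smoothing in $x$, and it disperses in $y$. This is true for any bounded real potential depending only on $x$, so the structure of the spectrum plays no role. Apart from textbook facts on self-adjoint operators and elliptic regularity, the proof needs only the Gaussian kernel, the Riesz--Thorin theorem and H\"older's inequality.

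The ingredients have known sources. Solving for a perturbation of a small Helmholtz wave by a fixed point argument is the scheme of Guti\'errez \cite{Gu}, also followed in \cite{LW,Mandel}. Duyckaerts and Guillarmou observed that resolvent bounds follow from inhomogeneous Strichartz estimates; see \cite[Section 8]{HZ}, and \cite{BDK} for a related approach on compact manifolds. Dispersion in one factor of a product space is exploited in \cite{TV}. The factorization \eqref{factor} is a standard device for complex-time heat kernels \cite{Davies}. The dyadic decomposition and $TT^*$ computation in Lemma \ref{inverse} are an elementary case of the method of Keel and Tao \cite{KT} and Foschi \cite{Foschi}, which is modelled on the argument of Tomas \cite{Tomas}. Our contribution is to combine these ideas in \eqref{G}, with exponents for which no endpoint estimate is needed.

\begin{remark}
When $\omega$ is the positive ground state, \cite{LW} contains additional results for $n\ge5$, $p\ge\frac{n+3}{n-1}$, and for solutions radial in $y$ with $n\ge3$. We do not reprove them outside the range of Theorem \ref{main}.
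\end{remark}

Theorem \ref{main} is proved in Section 2 and Corollary \ref{cor} in Section 3. We abbreviate $\|\cdot\|_{L^q}$ to $\|\cdot\|_q$. Constants $C$ may depend on $m,n,p,\omega,Z_j,u_j$ and on the Lebesgue exponent, but never on $\varepsilon$.

\section{Proof of Theorem \ref{main}}

Set
\[
L=-\Delta+1-p|\omega(x)|^{p-1}\quad\text{on }\R^{m+n},\qquad \phi(x,y)=\sum_{j=1}^kZ_j(x)u_j(y).
\]
By \eqref{Helm}, $L\phi=0$. The function $u=\omega+v$ solves \eqref{eq} exactly when
\begin{equation}\label{veq}
Lv=N(v):=|\omega+v|^{p-1}(\omega+v)-|\omega|^{p-1}\omega-p|\omega|^{p-1}v.
\end{equation}
The function $t\mapsto|t|^{p-1}$ is H\"older continuous with exponent $\bar p-1$ on bounded intervals, and $\omega$ is bounded. Hence $|\partial_vN(v)|\le C|v|^{\bar p-1}$ for $|v|\le1$, and
\begin{equation}\label{N}
N(0)=0,\qquad |N(v)-N(w)|\le C(|v|+|w|)^{\bar p-1}|v-w|\quad\text{for }|v|,|w|\le1 .
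\end{equation}

To invert $L$, we first recall some facts about $H=-\Delta+W$ on $L^2(\R^d)$, where $W$ is real and bounded. They apply to both $L_\omega$ and $L$. The operator $H$ is self-adjoint and bounded below, so $e^{-zH}$ is bounded on $L^2$ uniformly for $0\le\operatorname{Re}z\le2$. The Trotter formula \cite[Theorem VIII.30]{RS} states that $(e^{t\Delta/\nu}e^{-tW/\nu})^\nu f\to e^{-tH}f$ in $L^2$ as $\nu\to\infty$. Since the Gaussian kernel is positive, it gives
\begin{equation}\label{heat}
|e^{-tH}f|\le e^{t\|W\|_\infty}\,e^{t\Delta}|f|,\qquad t>0,\ f\in L^2 .
\end{equation}
In particular, $e^{-H/2}$ is bounded from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$. Therefore the operators
\begin{equation}\label{factor}
e^{-zH}=e^{-H/2}\,e^{-(z-1)H}\,e^{-H/2},\qquad 1\le\operatorname{Re}z\le2,
\end{equation}
are uniformly bounded from $L^2$ to $L^2$, from $L^2$ to $L^\infty$, and from $L^1$ to $L^\infty$.

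We use the pair of conjugate exponents
\[
\frac1r=\frac12+\frac1{n-1},\qquad \frac1{r'}=\frac12-\frac1{n-1}.
\]

\begin{lemma}\label{decay}
If $1\le\operatorname{Re}z\le2$ and $f\in L^r\cap L^2(\R^{m+n})$, then
\[
\|e^{-zL}f\|_q\le C|z|^{-\frac n{n-1}}\|f\|_r\qquad\text{for }r'\le q\le\infty .
\]
\end{lemma}

\begin{proof}
The potential does not depend on $y$, so $e^{-zL}=e^{z\Delta_y}e^{-zL_\omega}$. The first factor is convolution in $y$ with $(4\pi z)^{-n/2}e^{-|y|^2/(4z)}$, whose modulus is at most $|z|^{-n/2}$. For $g\in L^1\cap L^2$, \eqref{factor} with $H=L_\omega$ yields
\[
\|e^{-zL}g\|_\infty\le|z|^{-\frac n2}\int_{\R^n}\|e^{-zL_\omega}g(\cdot,y)\|_{L^\infty(\R^m)}\,dy\le C|z|^{-\frac n2}\|g\|_1 .
\]
By \eqref{factor} with $H=L$, we also have $\|e^{-zL}g\|_2+\|e^{-zL}g\|_\infty\le C\|g\|_2$. Apply the Riesz--Thorin theorem, giving weight $\frac2{n-1}$ to the $L^1\to L^\infty$ bound. This proves the cases $q=r'$ and $q=\infty$, and H\"older's inequality gives the others.
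\end{proof}

\begin{definition}
As in \cite{LW}, let $E_\alpha$ be the Banach space of real functions in $L^\alpha\cap L^\infty(\R^{m+n})$, with norm $\|f\|_{*,\alpha}=\|f\|_\alpha+\|f\|_\infty$. Note that $\|f\|_q\le\|f\|_{*,\alpha}$ for $\alpha\le q\le\infty$.
\end{definition}

\begin{lemma}\label{inverse}
Formula \eqref{G} defines a linear operator $G$ on $E_r$. For $f\in E_r$, the function $Gf$ is real, $LGf=f$ in the sense of distributions, and
\[
\|Gf\|_q\le C\|f\|_{*,r}\qquad\text{for every }\ \frac{2(n+1)}{n-1}<q\le\infty .
\]
\end{lemma}

\begin{proof}
Since $f\in L^2$, the integrals over bounded intervals exist in $L^2$. The first term of \eqref{G} is real, and its $L^q$ norm is at most $C\|f\|_q$ by \eqref{heat}. By Lemma \ref{decay}, the second integral converges uniformly on $\R^{m+n}$. Write it as $\sum_{\ell\ge0}I_\ell$, where
\[
I_\ell=\int_{J_\ell}e^{-(1+it)L}f\,dt,\qquad J_\ell=[2^\ell-1,\,2^{\ell+1}-1].
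\]
The interval $J_\ell$ has length $2^\ell$, and $|1+it|\ge2^{\ell-1}$ on it. Hence Lemma \ref{decay} gives
\begin{equation}\label{high}
\|I_\ell\|_q\le C\,2^{-\frac\ell{n-1}}\|f\|_r\qquad\text{for }r'\le q\le\infty .
\end{equation}
Using self-adjointness, and then Lemma \ref{decay} on the line $\operatorname{Re}z=2$, we also get
\begin{equation}\label{low}
\|I_\ell\|_2^2=\int_{J_\ell}\int_{J_\ell}\big\langle e^{-(2+i(t-\tau))L}f,f\big\rangle\,dt\,d\tau
\le C\,2^\ell\|f\|_r^2\int_\R\frac{dt}{|2+it|^{\frac n{n-1}}}\le C\,2^\ell\|f\|_r^2 .
\end{equation}
For $2<q<r'$, write $\frac1q=\frac{1-\theta}2+\frac\theta{r'}$, so that $\theta=(n-1)(\frac12-\frac1q)$. By H\"older's inequality, \eqref{high} and \eqref{low},
\[
\|I_\ell\|_q\le C\,2^{\ell\left(\frac{1-\theta}2-\frac\theta{n-1}\right)}\|f\|_r
=C\,2^{\ell\left(\frac{n+1}{2q}-\frac{n-1}4\right)}\|f\|_r .
\]
The last exponent is negative when $q>\frac{2(n+1)}{n-1}$. Together with \eqref{high}, this shows that $\sum_\ell\|I_\ell\|_q\le C\|f\|_r$ for all $q$ in the stated range, which proves the estimate.

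Finally, the spectral theorem gives, for $T>0$,
\[
L\left(\int_0^1e^{-tL}f\,dt+i\int_0^Te^{-(1+it)L}f\,dt\right)=f-e^{-(1+iT)L}f .
\]
As $T\to\infty$, the expression in parentheses converges uniformly, and the last term tends to zero uniformly by Lemma \ref{decay}. Passing to the limit in distributions and taking real parts, we obtain $LGf=f$.
\end{proof}

A single contraction now produces the solution.

\begin{proof}[Proof of Theorem \ref{main}]
For $n\ge6$ we have $(\frac{n+1}{n-1})^2\le\frac{49}{25}<2$. The assumption on $p$ therefore gives $\bar p>(\frac{n+1}{n-1})^2$. Since $r=\frac{2(n-1)}{n+1}$, this means that
\[
s:=\bar p\,r>\frac{2(n+1)}{n-1}.
\]
By Lemma \ref{inverse}, $G$ is bounded from $E_r$ to $E_s$. Each $Z_j=e^{-\lambda_j/2}e^{-L_\omega/2}Z_j$ lies in $L^2\cap L^\infty(\R^m)$. Each $u_j$ lies in $L^s\cap L^\infty(\R^n)$, because $s\,\frac{n-1}2>n$. Thus $\phi\in E_s$.

For $v,w$ in the unit ball of $E_s$, \eqref{N} and H\"older's inequality with $\frac1r=\frac{\bar p-1}s+\frac1s$ give
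\begin{equation}\label{Lip}
\|N(v)-N(w)\|_{*,r}\le C\big(\|v\|_{*,s}+\|w\|_{*,s}\big)^{\bar p-1}\|v-w\|_{*,s}.
\end{equation}
Let $B$ be the closed ball in $E_s$ with centre $0$ and radius $(\|\phi\|_{*,s}+1)|\varepsilon|$, and define
\[
\mathcal T(v)=\varepsilon\phi+GN(v).
\]
For $|\varepsilon|$ small and $v,w\in B$, \eqref{Lip} implies
\[
\|\mathcal T(v)-\varepsilon\phi\|_{*,s}\le C|\varepsilon|^{\bar p}\le|\varepsilon|,\qquad
\|\mathcal T(v)-\mathcal T(w)\|_{*,s}\le C|\varepsilon|^{\bar p-1}\|v-w\|_{*,s}\le\tfrac12\|v-w\|_{*,s}.
\]
So $\mathcal T$ is a contraction of $B$, and it has a fixed point $v$. Since $L\phi=0$, this fixed point satisfies \eqref{veq} in distributions.

Thus $u_\varepsilon=\omega+v$ is a bounded distributional solution of \eqref{eq}. Its Laplacian is bounded, so it is Lipschitz, and Schauder theory shows that it is of class $C^2$. The remainder is $\psi_\varepsilon=GN(v)$, and $\|N(v)\|_{*,r}\le C|\varepsilon|^{\bar p}$ by \eqref{Lip}. Lemma \ref{inverse} now gives \eqref{rem}.
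\end{proof}

\section{Proof of Corollary \ref{cor}}

We keep the notation $v=u_\varepsilon-\omega$. The functions $Z_j$ and $u_j$ are $C^2$ by elliptic regularity, and hence so is $\psi_\varepsilon$. Fix $R>0$ such that, for all small $|\varepsilon|$,
\begin{equation}\label{R}
p(|\omega|+|v|)^{p-1}\le\tfrac12\quad\text{in }\Omega:=\{(x,y):|x|>R\}.
\end{equation}
We use the following standard form of the maximum principle.

\begin{lemma}\label{mp}
Let $c\ge\frac12$ in $\Omega$, and let $w\in C^2(\Omega)\cap C(\overline\Omega)$ be bounded.
\begin{enumerate}
\item[(a)] If $(-\Delta+c)w\ge0$ in $\Omega$ and $w\ge0$ on $\partial\Omega$, then $w\ge0$ in $\Omega$.
\item[(b)] If $|(-\Delta+c)w|\le Me^{-|x|/2}$ in $\Omega$ and $|w|\le M$ on $\partial\Omega$, then $|w|\le4e^{R/2}Me^{-|x|/2}$ in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\rho=|x|^2+|y|^2+4(m+n)$ satisfies $(-\Delta+c)\rho\ge0$. For $\delta>0$, the supersolution $w+\delta\rho$ is positive on $\partial\Omega$ and tends to $+\infty$ at infinity. It cannot have a negative interior minimum, so it is nonnegative. Letting $\delta\to0$ proves (a). For (b), note that $(-\Delta+c)e^{-|x|/2}\ge\frac14e^{-|x|/2}$ in $\Omega$, and apply (a) to $4e^{R/2}Me^{-|x|/2}\pm w$.
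\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Subtracting \eqref{bound} from \eqref{eq} gives $(-\Delta+c)v=0$, where $c=1-p\int_0^1|\omega+tv|^{p-1}dt$. By \eqref{R}, $c\ge\frac12$ in $\Omega$. Since $\|v\|_\infty\le C|\varepsilon|$, Lemma \ref{mp}(b) shows that $|v|\le C|\varepsilon|e^{-|x|/2}$. Then \eqref{N} gives
\[
|L\psi_\varepsilon|=|N(v)|\le C|\varepsilon|^{\bar p}e^{-|x|/2}.
\]
We also have $\|\psi_\varepsilon\|_\infty\le C|\varepsilon|^{\bar p}$. A second application of Lemma \ref{mp}(b), with $c=1-p|\omega|^{p-1}$, proves the bound on $\psi_\varepsilon$.

The function $v$ is Lipschitz and belongs to $L^s(\R^{m+n})$. Hence it tends to zero as $|(x,y)|\to\infty$, which is the second assertion.

Suppose finally that $\omega>0$. For small $|\varepsilon|$ we have $u_\varepsilon>0$ on $\{|x|\le R\}$. Lemma \ref{mp}(a), with $c=1-|u_\varepsilon|^{p-1}$, gives $u_\varepsilon\ge0$ in $\Omega$. The strong maximum principle then gives $u_\varepsilon>0$ everywhere.
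\end{proof}

\begin{thebibliography}{99}

\bibitem{BDK} N. Burq, D. Dos Santos Ferreira and K. Krupchyk, \emph{From semiclassical Strichartz estimates to uniform $L^p$ resolvent estimates on compact manifolds}, arXiv:1507.02307.

\bibitem{Dancer} E. N. Dancer, \emph{New solutions of equations on $\R^n$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 30 (2001), 535--563.

\bibitem{Davies} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{Foschi} D. Foschi, \emph{Inhomogeneous Strichartz estimates}, J. Hyperbolic Differ. Equ. 2 (2005), 1--24.

\bibitem{Gu} S. Guti\'errez, \emph{Non trivial $L^q$ solutions to the Ginzburg--Landau equation}, Math. Ann. 328 (2004), 1--25.

\bibitem{HZ} A. Hassell and J. Zhang, \emph{Global-in-time Strichartz estimates on non-trapping asymptotically conic manifolds}, arXiv:1310.0909.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

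\bibitem{KRS} C. E. Kenig, A. Ruiz and C. D. Sogge, \emph{Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators}, Duke Math. J. 55 (1987), 329--347.

\bibitem{LW} Y. Liu and J. Wei, \emph{On Helmholtz equation and Dancer's type entire solutions for nonlinear elliptic equations}, arXiv:1604.02231.

\bibitem{Mandel} R. Mandel, \emph{Uncountably many solutions for nonlinear Helmholtz and curl-curl equations with general nonlinearities}, arXiv:1811.08168.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis}, revised edition, Academic Press, 1980.

\bibitem{Tomas} P. A. Tomas, \emph{A restriction theorem for the Fourier transform}, Bull. Amer. Math. Soc. 81 (1975), 477--478.

\bibitem{TV} N. Tzvetkov and N. Visciglia, \emph{Small data scattering for the nonlinear Schr\"odinger equation on product spaces}, arXiv:1011.6185.

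\bibitem{WY} J. Wei and W. Yang, \emph{Classification of positive solutions of the planar cubic Schr\"odinger equation decaying in one direction}, arXiv:2612.16302.

\end{thebibliography}

\end{document}
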